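\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{nono-theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mC}{\operatorname{mC}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\csm}{c_{\mathrm{SM}}}

\title{Characteristic classes of Borel orbits of matrices:\\
a short proof of the Rudnicki--Weber recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
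\maketitle

\begin{abstract}
Rudnicki and Weber showed that the equivariant fundamental classes,
Chern--Schwartz--MacPherson classes and motivic Chern classes of Borel orbits
of square-zero upper-triangular matrices are related by Demazure--Lusztig type
operators. We derive their theorem from the connectedness of one stabilizer
and the localization formula on the projective line. The proof needs no
classification of orbits, no dimension formula and no Bott--Samelson
resolution, and it applies to all strictly upper-triangular matrices. For
square-zero matrices the same stabilizer argument also leads to a short proof
that the orbit closures have rational singularities.
\end{abstract}

Characteristic classes of Schubert cells are computed by recursion, with one
operator for each simple reflection, see \cite{AMSS,MNS}. Rudnicki and Weber
\cite{RW} found recursions of this kind for nilpotent matrices. Let
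$B\subset\GL_n(\C)$ be the group of upper-triangular matrices and let
$\T\subset B$ be the diagonal torus. They act by conjugation on the space $\NN$
of strictly upper-triangular matrices. A $B$-orbit $O\subset\NN$ has the
following invariants in $H^*_\T(\NN)=\Z[t_1,\dots,t_n]$ and in
$K_\T(\NN)[y]=\Z[t_1^{\pm1},\dots,t_n^{\pm1},y]$:
\begin{itemize}
\item the fundamental classes $[\overline O]$ and $[\overline O]_K$ of its
closure,
\item the Chern--Schwartz--MacPherson class $\csm(O\subset\NN)$,
\item the motivic Chern class $\mC(O\subset\NN)$.
\end{itemize}

The simple reflection $s_i$ is regarded as a permutation matrix. It also acts
on rational functions, exchanging $t_i$ with $t_{i+1}$. The operators of
\cite{RW} are
\begin{equation}\label{operators}
\begin{aligned}
\beta_i(f)&=\frac{f}{t_{i+1}-t_i}+\frac{s_i(f)}{t_i-t_{i+1}}\,,&
A_i(f)&=\beta_i\big((1+t_{i+1}-t_i)f\big)-f\,,\\[3pt]
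\beta^K_i(f)&=\frac{f}{1-t_i/t_{i+1}}+\frac{s_i(f)}{1-t_{i+1}/t_i}\,,\quad&
A^K_i(f)&=\beta^K_i\big((1+y\,t_i/t_{i+1})f\big)-f\,.
\end{aligned}
\end{equation}
We write $e$ and $e^K$ for the equivariant Euler classes, so that
$e(L)=c_1(L)$ and $e^K(L)=1-L^*$ for a line $L$. For orbits of square-zero
matrices the following statement is the main theorem of \cite{RW}.

\begin{nono-theorem}
Let $O_1\subset\NN$ be a $B$-orbit. Assume that $O_2=Bs_i\cdot O_1$ lies in
$\NN$ and that $\dim O_2=\dim O_1+1$. Then
\begin{align*}
\frac{[\overline O_2]}{e(\NN)}
 &=\beta_i\left(\frac{[\overline O_1]}{e(\NN)}\right),&
\frac{\csm(O_2\subset\NN)}{e(\NN)}
 &=A_i\left(\frac{\csm(O_1\subset\NN)}{e(\NN)}\right),\\[3pt]
\frac{[\overline O_2]_K}{e^K(\NN)}
 &=\beta^K_i\left(\frac{[\overline O_1]_K}{e^K(\NN)}\right),&
\frac{\mC(O_2\subset\NN)}{e^K(\NN)}
 &=A^K_i\left(\frac{\mC(O_1\subset\NN)}{e^K(\NN)}\right).
\end{align*}
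\end{nono-theorem}

The proof in \cite{RW} starts from Melnikov's classification of the
square-zero orbits and her dimension formula \cite{Mel}. A permutation is
attached to each orbit and its length is compared with the dimension. This
gives an explicit form of the Bender--Perrin resolution \cite{BP}, and the
classes are computed from the fixed points of that resolution.
\medskip

Our argument replaces all of this geometry by one observation. Let $P$ be the
minimal parabolic subgroup containing $B$ and $s_i$. The stabilizer of a matrix
in $P$ is open in a vector space, so it is connected. This forces
$O_1\cup O_2$ to be a bundle over $P/B\simeq\PP^1$ in which $O_1$ is a single
fiber. The two fixed points of $\PP^1$ give the two summands of $\beta_i$, and
removing the fiber $O_1$ gives the term $-f$ in $A_i$.
\medskip

As in \cite[\S4.1]{RW}, the class $[X]_K$ is defined as the push-forward of $1$
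from a resolution of $X$. For a square-zero orbit closure it equals the class
of the structure sheaf $\cO_X$, because $X$ has rational singularities. In
\cite{RW} this fact is quoted from \cite{BP}, where it is obtained with the
help of the resolution and Frobenius splitting. We prove it directly in
\S\ref{sec:sheaf}, so the version of the theorem for structure sheaves does not
depend on that resolution either.
\medskip

Finally, let us say which ingredients are known. For fundamental classes in
cohomology Proposition \ref{prop:sweep} is Joseph's lemma \cite{Jo}, see
\cite[Lemma 1]{KZ1}, and the first of the four formulas is due to Knutson and
Zinn-Justin \cite{KZ1,KZ2}. We use the same comparison of two fibers, which in
\cite{RW} is carried out on the resolution. Related recursions for flag
varieties, matrix Schubert varieties and elliptic classes are given in
\cite{MNS,KW,We}. For square-zero matrices the conclusion of Lemma
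\ref{lem:stab} is deduced in \cite{Ben,BP} from the theory of spherical
varieties. Connectedness of matrix stabilizers is classical, and for the group
$B$ it is used in \cite[Theorem 3.6]{RW}. The simplification comes from applying
it to $P$ and from localizing on the base $\PP^1$ only. The sources of
\S\ref{sec:sheaf} are indicated there.
\medskip

Content: The bundle over $\PP^1$ is constructed in \S\ref{sec:orbits} and the
theorem is proved in \S\ref{sec:classes}. In \S\ref{sec:sheaf} we identify the
K-theoretic fundamental class with the class of the structure sheaf.

\tableofcontents

\section{Borel orbits and the twisted product}\label{sec:orbits}

All varieties are complex and quasi-projective, and $g\cdot x=gxg^{-1}$. Fix
$i$, and put $s=s_i$ and $P=P_i=B\sqcup BsB$. The torus has two fixed points on
$P/B\simeq\PP^1$, namely $0=B$ and $\infty=sB$.

If $P$ acts on a variety $V$, then $[p,v]\mapsto(pB,p\cdot v)$ is an
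isomorphism
\begin{equation}\label{untwist}
P\times^BV\simeq\PP^1\times V\,.
\end{equation}
It turns the action map $\mu[p,v]=p\cdot v$ into the second projection. In
particular $\mu$ is proper on $P\times^BY$ for every closed $B$-stable
subvariety $Y\subset V$.

\begin{lemma}\label{lem:stab}
Let $x\in\gl_n$ be any matrix with $\dim P\cdot x>\dim B\cdot x$. Then
$$\mu\colon P\times^B(B\cdot x)\longrightarrow P\cdot x$$
is an isomorphism. Hence
$\mu\colon P\times^B\overline{B\cdot x}\to\overline{P\cdot x}$ is proper and
birational.
\end{lemma}

\begin{proof}
The stabilizer $P_x$ is the set of invertible elements of the vector space
$\{p\in\operatorname{Lie}P\mid px=xp\}$, so it is irreducible. Since
$\dim P=\dim B+1$, the assumption gives $\dim P_x\le\dim B_x$. But $B_x$ is
closed in $P_x$, so $B_x=P_x$. The map in question is the natural map
$P/B_x\to P/P_x$.
\end{proof}

\section{Characteristic classes: localization on the projective line}
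\label{sec:classes}

\subsection{The four classes}

We recall the definitions in a form which lets us treat all the classes at
once. Let $h$ denote $H^*_\T(-)$ or $K_\T(-)[y]$. From now on $e$, $\beta$ and
$A$ stand for the Euler class and the operators \eqref{operators} of the theory
$h$.

Let $Y\to M$ be a $\T$-equivariant morphism to a smooth variety. Each of our
classes has the form
\begin{equation}\label{def}
\cl(Y\to M)=\sum_j n_j\,f_{j*}\,c(TM_j)\ \in h(M)\,,
\end{equation}
where $n_j\in\Z$, the maps $f_j\colon M_j\to M$ are proper and equivariant, the
varieties $M_j$ are smooth, and $c$ is a multiplicative class of vector
bundles.
\begin{itemize}
\item For the fundamental classes, $Y$ is irreducible and proper over $M$, and
$c=1$. The sum has a single term, with coefficient $1$, given by any
equivariant resolution of $Y$. A proper birational morphism of smooth varieties
pushes $1$ to $1$ in both theories \cite{Hir}. Therefore the class does not
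depend on the resolution, and it is unchanged when $Y$ is replaced by a variety
proper and birational over $Y$.
\item For $\csm$ and $\mC$, the class $c(E)$ is the total Chern class and
$\sum_k y^k\Lambda^kE^*$ respectively. The sum is given by any presentation
$[Y\to M]=\sum_jn_j[M_j\to M]$ in the Grothendieck group of $\T$-varieties over
$M$. The result does not depend on the presentation, see \cite{Ohm} for $\csm$
and \cite[\S2]{FRW}, \cite[\S4]{AMSS} for $\mC$. These two classes are additive
in $Y$.
\end{itemize}
It is immediate from \eqref{def} that $\cl$ commutes with proper push-forward
and with restriction to invariant open subsets of $M$. Multiplying each $M_j$
by a representation $L$ of $\T$, we also get
\begin{equation}\label{product}
\cl(L\times Y\to L\times M)=c(L)\,\cl(Y\to M)
\qquad\text{in }\ h(L\times M)=h(M)\,.
\end{equation}

\subsection{The recursion}

Let $L\subset\gl_n$ be the line spanned by the matrix unit $E_{i+1,i}$. Its
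character is $t_{i+1}/t_i$. The map $\ell\mapsto(1+\ell)B$ identifies $L$
equivariantly with $\PP^1\setminus\{\infty\}$. In both theories the definitions
\eqref{operators} read
$$\beta(f)=\frac f{e(L)}+\frac{s(f)}{e(L^*)}\,,\qquad
A(f)=\beta\big(c(L)f\big)-f\,,$$
where in the second formula $c$ is the class defining $\csm$ or $\mC$.

\begin{prop}\label{prop:sweep}
Let $V$ be a representation of $P$, and let $Y\to V$ be a $B$-equivariant
morphism for which $\cl$ is defined. Then
$$\cl(P\times^BY\to V)=\beta\big(c(L)\,\cl(Y\to V)\big)
\qquad\text{in }\ h(V)=h(pt)\,.$$
\end{prop}

\begin{proof}
Let $\xi=\cl(P\times^BY\to P\times^BV)$. The left-hand side is $\mu_*\xi$. By
\eqref{untwist} and homotopy invariance we may regard $\xi$ as an element of
$h(\PP^1)$, and $\mu_*$ as the push-forward to a point. The localization
formula for $\PP^1$ gives
\begin{equation}\label{loc}
\mu_*\xi=\frac{\xi_{|0}}{e(L)}+\frac{\xi_{|\infty}}{e(L^*)}\,.
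\end{equation}
Over $\PP^1\setminus\{\infty\}$ the equivariant chart
$(\ell,v)\mapsto[1+\ell,v]$ identifies $P\times^BY\to P\times^BV$ with
$L\times Y\to L\times V$. Thus $\xi_{|0}=c(L)\,\cl(Y\to V)$ by \eqref{product}.
Left multiplication by $s$ is an automorphism of $P\times^BY\to P\times^BV$
which exchanges the fibers over $0$ and $\infty$ and twists the torus action by
$t\mapsto sts^{-1}$. Thus $\xi_{|\infty}=s(\xi_{|0})$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Choose $x\in O_1$. Then $P\cdot x=O_1\cup O_2$. This set is $s$-stable and lies
in $\NN$, so it lies in $V=\NN\cap s\cdot\NN$. The space $V$ consists of the
matrices in $\NN$ with vanishing $(i,i+1)$ entry, and it is preserved by $P$.

By the assumption on dimensions, Lemma \ref{lem:stab} identifies $P\cdot x$
with $P\times^BO_1$. The fiber over $0$ is $O_1$, and its complement
$BsB\times^BO_1$ is $O_2$. Moreover $P\times^B\overline O_1\to\overline O_2$ is
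proper and birational. Proposition \ref{prop:sweep}, applied to
$Y=\overline O_1$ and to $Y=O_1$, gives
\begin{align*}
\cl(\overline O_2\subset V)&=\beta\big(\cl(\overline O_1\subset V)\big)
 &&\text{for the fundamental classes,}\\
\cl(O_1\subset V)+\cl(O_2\subset V)&=\beta\big(c(L)\,\cl(O_1\subset V)\big)
 &&\text{for $\csm$ and $\mC$.}
\end{align*}
The second equality says that
$\cl(O_2\subset V)=A\big(\cl(O_1\subset V)\big)$.

Now divide by $e(V)$. This class is nonzero and $s$-invariant, so the division
commutes with $\beta$ and $A$. The push-forward along $V\subset\NN$ is
multiplication by $e(\NN)/e(V)$, hence
$\cl(Y\subset V)/e(V)=\cl(Y\subset\NN)/e(\NN)$. We obtain the four formulas.
\end{proof}

\begin{rmk}
Theorems 4.1 and 5.1 of \cite{RW} express the recursion in terms of the towers
$\mathcal X_{\underline\pi}=P\times^B\mathcal X_{\underline\pi'}$ and their
open parts
$\mathcal X^o_{\underline\pi}=BsB\times^B\mathcal X^o_{\underline\pi'}$, mapped
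to $\NN$. They follow in the same way from Proposition \ref{prop:sweep}, with
$Y=\mathcal X_{\underline\pi'}$ and $Y=\mathcal X^o_{\underline\pi'}$. In the
first case $Y$ is smooth and $\cl$ is the push-forward of $1$. No choice is
then involved in \eqref{def}, and the proof is valid in every complex oriented
theory with the localization formula \eqref{loc}.
\end{rmk}

\begin{rmk}
In \cite{RW} the torus is also extended by the group $\C^*$ which rescales the
matrices. If $O_1$ is stable under rescaling, the proof applies unchanged, with
$\C^*$ acting trivially on $P/B$ and on the chart $L$. Every square-zero orbit
is stable: these orbits form a finite set (Lemma \ref{lem:finite}), on which
the divisible group $\C^*$ must act trivially.
\end{rmk}

\subsection{An example}

\begin{ex}
Let $n=4$, $i=3$ and $x=E_{12}+E_{24}$, so that $x^2\ne0$. Then
$$O_1=\{z\in\NN\mid z_{23}=z_{34}=0,\ z_{12}z_{24}\ne0\}\,,\qquad
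O_2=\{z\in\NN\mid z_{34}=0,\ z_{12}z_{23}\ne0\}\,.$$
Put $w_{ab}=t_a-t_b$. A free coordinate of weight $w$ contributes the factor
$(1+w)/w$ to $\csm/e(\NN)$, and a nonvanishing coordinate contributes $1/w$.
The first row gives the same $s_3$-invariant factor for both orbits. After
cancelling it, the theorem reduces to the identity
$$A_3\left(\frac1{w_{24}}\right)
=\frac1{(t_4-t_3)\,w_{24}}+\frac{1+t_3-t_4}{(t_3-t_4)\,w_{23}}
=\frac{1+w_{24}}{w_{23}\,w_{24}}\,.$$
\end{ex}

\section{Relation with the structure sheaf}\label{sec:sheaf}

The theorem is now proved. In this section we show that $[X]_K=[\cO_X]$ when
$X$ is the closure of a square-zero orbit.

\subsection{Finiteness of orbits}

The next lemma is known from \cite{Mel,BR}. We prove it by the usual reduction
of a filtered differential, as in \cite{Bar}.

\begin{lemma}\label{lem:finite}
The square-zero matrices in $\gl_n$ form finitely many $B$-orbits.
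\end{lemma}

\begin{proof}
The \emph{level} of a vector in $\C^n$ is the index of its last nonzero
coordinate, and the zero vector has level $0$. Let $x^2=0$. For each
$b=1,\dots,n$ choose a vector $v_b$ of level $b$ for which the level
$\lambda(b)$ of $xv_b$ is minimal. The positive values of $\lambda$ are
distinct: if $\lambda(b')=\lambda(b)>0$ and $b'<b$, then subtracting a multiple
of $v_{b'}$ from $v_b$ would lower $\lambda(b)$. If $a=\lambda(b)>0$, then
$xv_b$ is a vector of level $a$ killed by $x$. Hence $\lambda(a)=0$, and we may
replace $v_a$ by $xv_b$. After these replacements the matrix of $x$ in the
basis $v_1,\dots,v_n$ has entries $0$ and $1$, and the change of basis belongs
to $B$.
\end{proof}

\subsection{Rational singularities}

For an irreducible variety $Y$ with a resolution $f\colon\widetilde Y\to Y$,
let $C(Y)$ be the cone of the map $\cO_Y\to Rf_*\cO_{\widetilde Y}$. Its
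support $S(Y)$ is a proper closed subset of $Y$ which does not depend on the
resolution. In particular $S(Y)$ is preserved by automorphisms, its formation
is compatible with open subsets, and $S(M\times Y)=M\times S(Y)$ for smooth
$M$. By definition $Y$ has rational singularities if $S(Y)=\emptyset$. In that
case $Y$ is normal and $[Y]_K=[\cO_Y]$.

We first work inside a single conjugacy class. There the statement is due to
Bender \cite{Ben}. The proof below is Brion's descending induction \cite{Bri},
with Lemma \ref{lem:stab} providing the required birationality.

\begin{prop}\label{prop:rational}
Let $\Omega$ be a $\GL_n$-conjugacy class of square-zero matrices. Every
irreducible closed $B$-stable subvariety $Y\subset\Omega$ has rational
singularities.
\end{prop}

\begin{proof}
Let $Y$ be a counterexample of the largest dimension. The set $S=S(Y)$ is
$B$-stable, nonempty and different from $\Omega$. The groups $P_i$ generate
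$\GL_n$, which is transitive on $\Omega$, so some $P=P_i$ does not preserve
$S$. Then $P$ does not preserve $Y$. The closed irreducible set $Y'=P\cdot Y$
is therefore larger than $Y$, and it has rational singularities.

Let $Z=P\times^BY\subset\PP^1\times\Omega$. By Lemma \ref{lem:finite} there is
a dense $B$-orbit in $Y$, so $\mu\colon Z\to Y'$ is birational by Lemma
\ref{lem:stab}. Since $Y'$ is normal, $\mu_*\cO_Z=\cO_{Y'}$. The fibers of
$\mu$ have dimension at most one, so $R^q\mu_*$ vanishes on coherent sheaves
for $q\ge2$. It follows that $R^1\mu_*\cO_Z$ is a quotient of
$R^1\mu_*\cO_{\PP^1\times\Omega}=0$. Thus $R\mu_*\cO_Z=\cO_{Y'}$. A resolution
of $Z$ is also a resolution of $Y'$, hence
\begin{equation}\label{vanishing}
R\mu_*C(Z)\simeq C(Y')=0\,.
\end{equation}

On the other hand $Z$ is locally the product of a line and $Y$, so the support
of $C(Z)$ is $P\times^BS$. Take $z\in(P\cdot S)\setminus S$. The fiber of
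$P\times^BS$ over $z$ is a nonempty closed subset of $\PP^1$ which misses $0$,
so it is finite. Therefore $\mu$ is finite on the support of $C(Z)$ over some
neighbourhood of $z$. Direct image under a finite morphism is exact and kills
no nonzero coherent sheaf. So $R\mu_*C(Z)\ne0$, which contradicts
\eqref{vanishing}.
\end{proof}

The closure of an orbit in $\gl_n$ meets several conjugacy classes. We move it
into a single class by doubling the size of the matrices, in analogy with
Fulton's treatment of matrix Schubert varieties \cite{Ful}.

\begin{theorem}[cf.~\cite{BP}]
Let $X\subset\gl_n$ be the closure of the $B$-orbit of a square-zero matrix.
Then $X$ has rational singularities. In particular $[X]_K=[\cO_X]$.
\end{theorem}

\begin{proof}
Let $\Omega\subset\gl_{2n}$ be the conjugacy class of square-zero matrices of
rank $n$. The set
$$W=\left\{\begin{pmatrix}z&g\\0&z'\end{pmatrix}\in\Omega\ \middle|\
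z\in X\right\}$$
is closed in $\Omega$ and stable under the Borel subgroup
$B_{2n}\subset\GL_{2n}$. If $z\in X$ and $g$ is invertible, a matrix of this
shape has square zero exactly when $z'=-g^{-1}zg$, and then its rank is $n$.
Hence the open subset $\{\det g\ne0\}$ of $W$ is isomorphic to $X\times\GL_n$.
Its closure in $\Omega$ is an irreducible component of $W$, so it is stable
under the connected group $B_{2n}$. By Proposition \ref{prop:rational} this
closure has rational singularities. The same then holds for $X\times\GL_n$, and
so for $X$.
\end{proof}

\end{document}
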